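# Markov chain subgradient descent without the mixing-time penalty

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimize a finite sum of convex Lipschitz functions using one subgradient per step of a Markov chain. The best known rate is $\sqrt{t_{\rm mix}/T}$. We show that for every irreducible finite chain the minimax error is $(1+o(1))GR/\sqrt T$, the same as with exact subgradients of the whole sum, including the constant. The algorithm needs no information about the transition matrix beyond the weights of the sum. We also determine the non-asymptotic minimax rate, up to universal constants, in terms of a mixing time $\tau$ and the average hitting time $\kappa$. It is $GR\min\{1,\ T^{-1/2}+\sqrt{\tau\min(\kappa,T)}/T\}$. The method is Markov chain gradient descent with one correction vector per state. Without a correction, no fixed choice of stepsizes and averaging weights removes the mixing time.

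## 1. Problem and results

### 1.1 Setting

Let $P$ be an irreducible transition matrix on $\{1,\dots,M\}$ with stationary law $\pi$. It may be periodic or non-reversible. We minimize
$$f(x)=\sum_{i=1}^M\pi_if_i(x)$$
over a closed convex set $X\subseteq\mathbb R^d$. Each $f_i$ is convex and has a measurable subgradient selection $g_i$ with $\|g_i(x)\|\le G$ on $X$. We are given $G$, $R$, the weights $\pi$, and a point $x_0\in X$ within distance $R$ of a minimizer $x^*$. Write $f^*=f(x^*)$.

The chain $j_0,j_1,\dots$ has an arbitrary initial law. At each time $t=1,\dots,T$, the algorithm has seen $j_0,\dots,j_t$. It chooses $x_t\in X$ and receives $f_{j_t}(x_t)$ and $g_{j_t}(x_t)$. At the end it outputs $\hat x\in X$. Define
$$\mathcal E(P,T)=\inf_{\text{algorithms}}\ \sup_{\text{instances}}\ \frac{\mathbb E f(\hat x)-f^*}{GR}.$$
Algorithms may be randomized, and the supremum includes the dimension and the initial law.

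The setting of Theorem 1 of Sun, Sun and Yin [1] is the case of uniform $\pi$, aperiodic $P$ and compact $X$. Their method, Markov chain gradient descent (MCGD), is $x_{t+1}=\mathrm{Proj}_X(x_t-\gamma_tg_{j_t}(x_t))$.

Let $H_i=\min\{t\ge1:j_t=i\}$. Put $h_{ji}=\mathbb E_jH_i$ for $j\ne i$, and $h_{ii}=0$. We use three parameters:
$$h=\max_{i,j}\mathbb E_jH_i,\qquad \kappa=\sum_i\pi_ih_{ji},\qquad \tau=\min\Big\{t\ge1:\ \frac1t\sum_{s=1}^tP^s(j,i)\ge\frac{\pi_i}4\ \ \forall i,j\Big\}.$$
The average hitting time $\kappa\le h$ does not depend on $j$, by the random target lemma [19].

The mixing time $\tau$ is finite even for periodic chains. It compares with the usual total variation mixing time as follows.

- For reversible chains, $\tau\le8t_{\rm mix}$. This follows from the standard separation bound [19], which gives $P^s(j,i)\ge\frac9{16}\pi_i$ for $s\ge4t_{\rm mix}$.
- In general, $\tau\le2t_{\rm mix}\lceil\log_2(2/\pi_{\min})\rceil$, because $P^s(j,i)\ge\pi_i/2$ once $s$ is at least half of this number.

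### 1.2 Best previous results

Theorem 1 of [1] gives averaged MCGD the rate $O(\psi(P)/T^{1-q})$ for $q\in(\frac12,1)$, where $\psi(P)$ is a spectral mixing parameter.

Duchi, Agarwal, Johansson and Jordan [2] prove the rate $O(GR\sqrt{t_{\rm mix}/T})$, with $R$ a diameter bound and mixing measured at accuracy $T^{-1/2}$. They also prove a matching lower bound. In its oracle model, the method sees only subgradients and the stationary law varies with the instance. It therefore does not apply to the finite sums of [1].

Later work keeps a chain-dependent factor in the leading term. This includes adaptation to an unknown mixing time [3], acceleration for smooth problems [4], and the 2026 Poisson-equation analyses [5, 6], of which [5] covers periodic chains.

Variance reduction under Markov sampling needs smooth components [7, 8], or majorizing surrogates with smooth error [9]. It does not cover nonsmooth functions accessed through subgradients.

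In synchronous decentralized optimization, the network affects only a lower-order term [10, 11]. However, to reach error $\varepsilon GR$, each node computes order $\varepsilon^{-2}$ subgradients, for a total of $M\varepsilon^{-2}$.

To my knowledge, in every earlier bound for this problem the coefficient of $\varepsilon^{-2}$ grows with the mixing time or with $M$.

### 1.3 New results

**Theorem 1 (the chain does not affect the leading term).** Let $P$ be irreducible.

(a) There is an algorithm that uses only $G,R,T,\pi$ and satisfies, for every $\delta\in(0,1)$, with probability at least $1-\delta$,
$$f(\hat x)-f^*\le 11\,GR\Big(\frac1{\sqrt T}+\frac{h\log(2M/\delta)}T\Big).$$

(b) We have
$$\frac1{\sqrt{T+1}}\le\mathcal E(P,T)\le\frac1{\sqrt T}+O_P(T^{-2/3}).$$
The upper bound is also attained by an algorithm that uses only $G,R,T,\pi$.

**Theorem 2 (a sharp second term).** There is an algorithm that uses $P$ and satisfies
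$$\mathbb Ef(\hat x)-f^*\le GR\Big(\frac4{\sqrt T}+\frac{46\sqrt{\tau\min\{\tau+2\kappa,\ M\tau\}}}T\Big).$$

**Theorem 3 (the minimax rate).** For all integers $T\ge1$ and $1\le\tau_0\le\kappa_0$,
$$\sup_{P:\ \tau\le\tau_0,\ \kappa\le\kappa_0}\mathcal E(P,T)\ \asymp\ \min\Big\{1,\ \frac1{\sqrt T}+\frac{\sqrt{\tau_0\min\{\kappa_0,T\}}}T\Big\},$$
with universal constants. The same formula with $\kappa_0=M\tau_0$ gives the supremum over chains on $M\ge2$ states with $\tau\le\tau_0$. The lower bounds hold for symmetric aperiodic chains.

For small $\varepsilon$, the number of steps needed for error $\varepsilon GR$ is therefore
$$\Theta\Big(\frac1{\varepsilon^2}+\min\Big\{\frac{\tau_0}{\varepsilon^2},\ \frac{\sqrt{\tau_0\kappa_0}}{\varepsilon}\Big\}\Big).$$
For example, for the lazy walk on an $M$-cycle, the previous bound $M^2/\varepsilon^2$ becomes $1/\varepsilon^2+M^2/\varepsilon$.

Some change to MCGD is necessary. For an integer $\theta\ge1$, let $S_{M,\theta}$ be the chain on $M$ states that resamples its state uniformly with probability $1/\theta$ and otherwise stays put.

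**Proposition 4.** Let $P=S_{2,\theta}$. For any deterministic nonnegative stepsizes and any deterministic convex combination $\bar x$ of the MCGD iterates, some one-dimensional instance has
$$\mathbb Ef(\bar x)-f^*\ge\frac{GR}{12\sqrt{1+T/\theta}}.$$

**Ideas used from elsewhere.** The correction vectors are consensus multipliers, as in progressive hedging [13]. Taking many subgradient steps per multiplier update is the idea of sliding [10, 11]. Here all states share one subgradient sequence, which avoids the factor $M$. The conditional-mean points in Lemma 5 resemble the virtual iterates of stochastic primal–dual methods [14]. The bound $1/\sqrt{T+1}$ is classical [15, 16]. The other hard instance adapts constructions of Arjevani and Shamir [17] and Woodworth and Srebro [18].

## 2. The method

MCGD controls $\sum_tf_{j_t}(x_t)$ along any trajectory. By convexity, this controls the $f_i$ at the averages of their own query points. Correlation in the chain makes these averages differ from state to state. Our correction pulls them together.

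### 2.1 Schedules

A *schedule* is a sequence of $K\ge1$ rounds, adapted to a filtration $(\mathcal F_n)$. A round is a finite list of *visits* $(i,w)$, each consisting of a state and a weight $w>0$. Each round has finitely many possible values. In our applications the visits form a subsequence of the trajectory, and each weight is known when its visit occurs.

Let $a_{n,i}$ be the total weight of state $i$ in round $n$. We require constants $r_i,A,\omega>0$ such that, for all $n$ and $i$:

- **(S1)** $\mathbb E[a_{n,i}\mid\mathcal F_{n-1}]=\pi_i$.
- **(S2)** $a_{n,i}\le r_i$ and $\sum_ia_{n,i}\le A$.
- **(S3)** $\mathbb E\sum_{\text{round }n}w^2\le\omega$.

Put $\rho=\sum_ir_i$.

### 2.2 Corrected MCGD

Fix $\beta,\gamma>0$ and let $\sigma_i=\beta\pi_i/(2r_i)$. Initialize $v=z=x_0$ and $s_1=\dots=s_M=0$. Throughout, write
$$\bar s=\frac{\sum_i\pi_i\sigma_is_i}{\sum_i\pi_i\sigma_i},\qquad c_i=\sigma_i(s_i-\bar s),$$
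so that $\sum_i\pi_ic_i=0$. Each round has two steps.

1. For each visit $(i,w)$ in order, put $\eta=\gamma w$ and set
$$x=\mathrm{Proj}_X\Big(\frac{v+\eta(\beta z-c_i)}{1+\eta\beta}\Big),\qquad v\leftarrow x-\eta g_i(x).$$
2. At the end of the round, put $\Delta_i=\pi_i^{-1}\sum_{\text{visits to }i}w(x-z)$ and $\bar\Delta=\sum_i\pi_i\Delta_i$. Set
$$s_i\leftarrow s_i+\Delta_i,\qquad z\leftarrow z+\bar\Delta/A.$$

Let $z_n$ be the value of $z$ during round $n$. Using the final value of $\bar s$, output
$$\hat x=\mathrm{Proj}_X\Big(\frac{z_1+\dots+z_K+\bar s}K\Big).$$

With $\beta=0$ and $c_i=0$, step 1 is MCGD. Each visit costs one subgradient, one projection and amortized $O(d)$ arithmetic. The vector $s_i$ can be stored at node $i$.

**Lemma 5.** Under (S1)–(S3),
$$\mathbb Ef(\hat x)-f^*\le\frac{R^2}{2\gamma K}+\frac{\gamma G^2\omega}2+\frac1K\Big(\frac{\beta AR^2}2+\frac{2G^2\rho}\beta\Big).\tag{1}$$
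In particular, the choices $\gamma=R/(G\sqrt{K\omega})$ and $\beta=(2G/R)\sqrt{\rho/A}$ give
$$\mathbb Ef(\hat x)-f^*\le GR\Big(\sqrt{\frac\omega K}+\frac{2\sqrt{A\rho}}K\Big).\tag{2}$$

**Proof.** A superscript $+$ denotes an updated value.

*One visit.* Let $F=c_i+\beta(x-z)$. The optimality condition of the projection is $\langle v-x-\eta F,\,x^*-x\rangle\le0$. Hence
$$\eta\langle F,x-x^*\rangle\le\langle v-x,x-x^*\rangle\le\tfrac12\|v-x^*\|^2-\tfrac12\|x-x^*\|^2.$$
Expanding $\|v^+-x^*\|^2$ and using convexity gives
$$\eta\big(f_i(x)-f_i(x^*)\big)\le\tfrac12\|x-x^*\|^2-\tfrac12\|v^+-x^*\|^2+\tfrac12\eta^2G^2.$$
Add these and divide by $\gamma$:
$$w\big(f_i(x)-f_i(x^*)\big)+w\langle F,x-x^*\rangle\le\frac{\|v-x^*\|^2-\|v^+-x^*\|^2}{2\gamma}+\frac{\gamma w^2G^2}2.\tag{3}$$

*One round.* Define
$$Q_i=\sum_{\text{visits to }i}w\|x-z\|^2,\qquad Q=\sum_iQ_i,$$
$$D=\frac12\sum_i\pi_i\sigma_i\|\Delta_i\|^2,\qquad \Phi=\frac12\sum_i\pi_i\sigma_i\|s_i-\bar s\|^2.$$
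Cauchy–Schwarz and (S2) give $\pi_i^2\|\Delta_i\|^2\le r_iQ_i$ and $\|\bar\Delta\|^2\le AQ$. By the choice of $\sigma_i$, the first inequality implies $D\le\beta Q/4$.

Splitting $x-x^*=(x-z)+(z-x^*)$ yields
$$\sum_{\text{round}}w\langle F,x-x^*\rangle=\sum_i\pi_i\langle c_i,\Delta_i\rangle+\beta Q+\beta\langle\bar\Delta,z-x^*\rangle+Y,$$
where $Y=\sum_ia_{n,i}\langle c_i,z-x^*\rangle$. The vectors $c_i$ and $z$ are $\mathcal F_{n-1}$-measurable and $\sum_i\pi_ic_i=0$. So (S1) gives $\mathbb EY=0$.

A weighted mean minimizes the weighted sum of squared distances. Therefore
$$\Phi^+\le\frac12\sum_i\pi_i\sigma_i\|s_i+\Delta_i-\bar s\|^2=\Phi+\sum_i\pi_i\langle c_i,\Delta_i\rangle+D.$$
The update of $z$ gives
$$\langle\bar\Delta,z-x^*\rangle=\frac A2\big(\|z^+-x^*\|^2-\|z-x^*\|^2\big)-\frac{\|\bar\Delta\|^2}{2A}.$$
Since $\beta Q-\beta\|\bar\Delta\|^2/(2A)\ge\beta Q/2\ge2D$, we obtain
$$\sum_{\text{round}}w\langle F,x-x^*\rangle\ge\Phi^+-\Phi+D+\frac{\beta A}2\big(\|z^+-x^*\|^2-\|z-x^*\|^2\big)+Y.$$

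Now sum (3) over all visits and take expectations. Initially $\Phi=0$, and (S1) gives $\mathbb E\sum wf_i(x^*)=Kf^*$. Thus
$$\mathbb E\Big[\sum_{\text{all visits}}wf_i(x)+\Phi_{\rm final}+\sum_nD_n\Big]-Kf^*\le\frac{R^2}{2\gamma}+\frac{\gamma G^2K\omega}2+\frac{\beta AR^2}2.\tag{4}$$

*The output.* For the analysis only, define
$$y_{n,i}=\frac1{\pi_i}\,\mathbb E\Big[\sum_{\text{visits to }i\text{ in round }n}wx\ \Big|\ \mathcal F_{n-1}\Big]=z_n+\mathbb E[\Delta_{n,i}\mid\mathcal F_{n-1}],$$
and $y_i=\frac1K\sum_ny_{n,i}$. By (S1), $y_{n,i}$ is a convex combination of points of $X$. So $y_i\in X$, and Jensen's inequality gives
$$K\,\mathbb E\sum_i\pi_if_i(y_i)\le\mathbb E\sum_{\text{all visits}}wf_i(x).\tag{5}$$

Let $\xi_i=\sum_n(\Delta_{n,i}-\mathbb E[\Delta_{n,i}\mid\mathcal F_{n-1}])$. Martingale increments are orthogonal, so
$$\mathbb E\,\tfrac12\sum_i\pi_i\sigma_i\|\xi_i\|^2\le\mathbb E\sum_nD_n.$$
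With the final values of $s_i$, we have $Ky_i=\sum_nz_n+s_i-\xi_i$. The projection is nonexpansive and fixes $y_i$. Hence
$$K\|\hat x-y_i\|\le\|s_i-\bar s\|+\|\xi_i\|.$$
Each $f_i$ is $G$-Lipschitz on $X$. Applying $Gu\le\sigma_iu^2/2+G^2/(2\sigma_i)$ to both norms gives
$$K\,\mathbb E\Big[f(\hat x)-\sum_i\pi_if_i(y_i)\Big]\le\mathbb E\Big[\Phi_{\rm final}+\sum_nD_n\Big]+G^2\sum_i\frac{\pi_i}{\sigma_i}.\tag{6}$$
Finally, $\sum_i\pi_i/\sigma_i=2\rho/\beta$. Combining (4), (5) and (6) proves (1). ∎

## 3. Upper bounds in Theorem 1

### 3.1 The schedule

Fix $B\ge1$ and let $m_i=\lceil B\pi_i\rceil$. A round lasts until every state $i$ has appeared $m_i$ times. Use the first $m_i$ appearances of $i$, each with weight $\pi_i/m_i\le1/B$, and skip the others. Take $\beta=2G/R$ and $\gamma=BR/(G\sqrt T)$.

Let $K$ be the number of rounds completed by time $T$. Form $\hat x$ from these rounds, or output $x_0$ if $K=0$.

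Fix any trajectory with $K\ge1$. Its completed rounds form a deterministic schedule with $a_{n,i}=r_i=\pi_i$, $A=\rho=1$ and $\omega=1/B$. The parameters of the method do not depend on $K$. So (1) applies to each trajectory separately and gives
$$f(\hat x)-f^*\le GR\Big[\frac1{2\sqrt T}+\frac1K\Big(2+\frac{\sqrt T}{2B}\Big)\Big].\tag{7}$$

### 3.2 The number of rounds

**Lemma 6.** Let $\epsilon\in(0,\frac12]$ and $\delta\in(0,1)$, and put
$$\ell=\frac B{1-\epsilon}+\frac h\epsilon\log\frac{2M}\delta.$$
The probability that the first $n$ rounds take more than $n\ell$ steps is at most $\delta^n$.

**Proof.** For each integer $p\ge1$,
$$H_i^p\le p!\sum_{0\le t_1\le\dots\le t_p}\mathbf 1\{t_p<H_i\}.$$
Summing over $t_p,t_{p-1},\dots$ in turn and using the Markov property gives Kac's bound $\mathbb E_jH_i^p\le p!\,h^p$. With $\lambda=\epsilon/h$, it follows that $\mathbb E_je^{\lambda H_i}\le1/(1-\epsilon)\le2$ for all $i,j$.

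Return times satisfy a better bound. By stationarity,
$$\mathbb P_\pi(H_i=t+1)=\mathbb P_\pi(j_1,\dots,j_t\ne i)-\mathbb P_\pi(j_0,\dots,j_t\ne i)=\pi_i\,\mathbb P_i(H_i>t).$$
Consequently,
$$\mathbb E_ie^{\lambda H_i}=1+(e^\lambda-1)\sum_{t\ge0}e^{\lambda t}\,\mathbb P_i(H_i>t)=1+\frac{1-e^{-\lambda}}{\pi_i}\,\mathbb E_\pi e^{\lambda H_i}\le\exp\frac{\lambda}{\pi_i(1-\epsilon)}.$$

The time needed to see state $i$ a total of $m_i$ times is one hitting time plus $m_i-1\le B\pi_i$ return times. The length $L$ of a round is the maximum of these $M$ times. By the strong Markov property,
$$\mathbb E[e^{\lambda L}\mid\text{past}]\le2Me^{\lambda B/(1-\epsilon)}=\delta e^{\lambda\ell}.$$
Iterate this over $n$ rounds and apply Markov's inequality. ∎

**Proof of Theorem 1(a).** Take $B=\sqrt T$ and $\epsilon=\frac12$, so that $\ell=2\sqrt T+2h\log(2M/\delta)$. By (7),
$$f(\hat x)-f^*\le GR\Big(\frac1{2\sqrt T}+\frac5{K+1}\Big).$$
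This also holds for $K=0$, since $f(x_0)-f^*\le GR$. By Lemma 6, with probability at least $1-\delta$ we have $K\ge\lfloor T/\ell\rfloor$, and hence $K+1>T/\ell$. Substituting proves the claim. ∎

**Upper bound in Theorem 1(b).** For large $T$, take $B=T^{1/3}$, $\epsilon=T^{-1/6}$ and $\delta=\frac12$. Then
$$n=\lfloor T/\ell\rfloor=T^{2/3}\big(1-O_P(T^{-1/6})\big).$$
If $K\ge n$, the right side of (7) is at most $GR\,(T^{-1/2}+O_P(T^{-2/3}))$. The event $K<n$ has probability at most $2^{-n}$, and the error never exceeds $GR(3+T^{1/6})$. That event therefore contributes $GR\cdot O_P(T^{-2/3})$ to the expectation. ∎

## 4. Proof of Theorem 2

We now use rounds of length $\tau$, which need not visit every state. If $T<\tau$, outputting $x_0$ proves the theorem. Otherwise, divide the trajectory into $K=\lfloor T/\tau\rfloor\ge T/(2\tau)$ blocks of length $\tau$, and let $\mathcal F_n=\sigma(j_0,\dots,j_{n\tau})$. Define
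$$\nu_i=\sum_{t=0}^{\tau-1}P^t(i,i)\ge1,\qquad m_i=\lfloor2\nu_i\rfloor,\qquad \Lambda=\sum_i\nu_i.$$

**The schedule.** Let $N_i$ count the appearances of $i$ at times $1,\dots,\tau$. By the definition of $\tau$, we have $\mathbb E_jN_i\ge\tau\pi_i/4$. Apply the strong Markov property at the $(m_i+1)$-st appearance, and then Markov's inequality:
$$\mathbb E_j(N_i-m_i)_+\le\nu_i\,\mathbb P_j(N_i\ge m_i+1)\le\frac{\nu_i}{m_i+1}\,\mathbb E_jN_i\le\frac12\mathbb E_jN_i.$$
Thus $\bar N_{ji}:=\mathbb E_j\min\{N_i,m_i\}\ge\tau\pi_i/8$.

In block $n$, let $j=j_{(n-1)\tau}$. Use the first $m_i$ appearances of each state $i$, or all of them if there are fewer. Give each the weight
$$w=\pi_i/\bar N_{ji}\le8/\tau.$$
Then (S1) holds by the Markov property. Condition (S2) holds with $r_i=16\nu_i/\tau$ and $A=8$. Condition (S3) holds with $\omega=8/\tau$, because the total weight of a round has mean $1$. So (2) gives
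$$\frac{\mathbb Ef(\hat x)-f^*}{GR}\le\frac4{\sqrt T}+\frac{4\sqrt{128\,\tau\Lambda}}T\le\frac4{\sqrt T}+\frac{46\sqrt{\tau\Lambda}}T.$$

**Bounding $\Lambda$.** Clearly $\Lambda\le M\tau$.

For the other bound we use the occupation identity [19]. Suppose the chain starts at $i$, and $S\ge1$ is a stopping time with finite mean and $j_S=i$. Then the expected number of visits to $i$ during $[0,S)$ equals $\pi_i\mathbb E_iS$. Taking $S=\min\{t\ge\tau:j_t=i\}$ gives
$$\nu_i=\pi_i\Big(\tau+\sum_jP^\tau(i,j)h_{ji}\Big).$$
Averaging $h_{ji}\le h_{jl}+h_{li}$ over $l\sim\pi$ gives $h_{ji}\le\kappa+\sum_l\pi_lh_{li}$. Substituting and summing over $i$ gives $\Lambda\le\tau+2\kappa$. ∎

**Upper bounds in Theorem 3.** The same weights also recover the classical rate. Keep the query point $x$ fixed during each block. By (S1) and (S2), the vector $\sum wg_i(x)$ has conditional mean $\sum_i\pi_ig_i(x)\in\partial f(x)$ and norm at most $8G$. The standard bound for averaged projected stochastic subgradient descent gives
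$$\mathcal E(P,T)\le8/\sqrt K\le12\sqrt{\tau/T}.$$
Take the best of this bound, Theorem 2, and the trivial bound $\mathcal E\le1$. ∎

**Remark (only $t_{\rm mix}$ is known).** Let $T\ge2$ and $B=t_{\rm mix}\lceil2\log_2T\rceil$, and suppose $T\ge2B$. Replace $X$ by its intersection with the ball of radius $R$ about $x_0$, so the error is always at most $2GR$. In each block of $2B$ steps, skip the first $B$ and give the others weight $1/B$.

Except with probability $K/T^2\le1/T$, these rounds can be coupled with independent stationary pieces of the chain. Such pieces satisfy (S1)–(S3) with $A=r_i=1$ and $\omega=1/B$. Since $K\ge T/(4B)$, (2) gives
$$\mathbb Ef(\hat x)-f^*\le GR\Big(\frac2{\sqrt T}+\frac{10\sqrt M\,t_{\rm mix}\lceil2\log_2T\rceil}T\Big).$$

## 5. Lower bounds for all algorithms

In this section $x_0=0$ and $X$ is the ball of radius $R$. Instances are built from a uniformly random orthonormal family $e_1,\dots,e_N\in\mathbb R^d$, independent of the chain. A lower bound on the error averaged over this family also holds for some fixed family. Fix $\alpha>0$.

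**Lemma 7.** Suppose the trajectory determines sets $\emptyset=I_0\subseteq\dots\subseteq I_T\subseteq\{1,\dots,N\}$ and maps $O_t$ with the following property. Whenever $|\langle x,e_s\rangle|<\alpha$ for all $s\notin I_{t-1}$, the answer to the query $x$ at time $t$ is $O_t(x,(e_s)_{s\in I_t})$.

Then, for any algorithm, with probability at least $1-\frac{(T+1)NR^2}{\alpha^2(d-N)}$,
$$|\langle\hat x,e_s\rangle|<\alpha\quad\text{for all }s\notin I_T.$$

**Proof.** Condition on the trajectory and on the algorithm's random seed. Run the algorithm with the answers $O_t$. Call its queries $\tilde x_1,\dots,\tilde x_T$ and its output $\tilde x_{T+1}$.

The point $\tilde x_t$ is a function of $(e_s)_{s\in I_{t-1}}$. Given these vectors, each other $e_s$ is uniform on the unit sphere of a subspace of dimension at least $d-N$. Hence $\mathbb E\langle\tilde x_t,e_s\rangle^2\le R^2/(d-N)$ for $s\notin I_{t-1}$.

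By Markov's inequality and a union bound, all these inner products have absolute value below $\alpha$ with the stated probability. On that event, induction on $t$ shows that the true run coincides with the simulated run. ∎

**Lower bound in Theorem 1(b).** Let every $f_i$ equal
$$G\max_{1\le r\le T+1}\big(\langle x,e_r\rangle-2\alpha r\big),$$
with subgradient $Ge_r$ for the least maximizing $r$. If $|\langle x,e_r\rangle|<\alpha$ for all $r\ge t$, then every term with $r>t$ is smaller than term $t$. So Lemma 7 applies with $I_t=\{1,\dots,t\}$.

On its event, $f(\hat x)\ge-G(2T+3)\alpha$. Evaluating at $-R\sum_re_r/\sqrt{T+1}$ shows that $f^*\le-GR/\sqrt{T+1}$. Off the event, the error is still nonnegative. Let $d\to\infty$ and then $\alpha\to0$. ∎

**Lemma 8.** Let $U_1,V_1,\dots,U_q,V_q$ be disjoint sets of states, each of $\pi$-mass at least $\mu$. Let $n_a(t)$ be the length of the longest subsequence of $j_1,\dots,j_t$ that lies alternately in $U_a,V_a,U_a,\dots$, starting in $U_a$. Suppose that $\mathbb E\sum_an_a(T)\le kq$ for some initial law and some integer $k\ge1$. Then
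$$\mathcal E(P,T)\ge\frac{\mu\sqrt q}{4k}.$$

**Proof.** Use $N=2kq$ vectors $e_{a,r}$, with $1\le a\le q$ and $1\le r\le2k$. Put
$$b=\frac R{\sqrt{2kq}},\qquad u_{a,0}=b,\qquad u_{a,r}=\langle x,e_{a,r}\rangle,\qquad \phi_{a,r}(x)=(u_{a,r-1}-u_{a,r}-2\alpha)_+.$$
Define
$$f_i=\frac G{\sqrt{2k}}\sum_{r\text{ odd}}\phi_{a,r}\quad(i\in U_a),\qquad f_i=\frac G{\sqrt{2k}}\sum_{r\text{ even}}\phi_{a,r}\quad(i\in V_a),$$
and $f_i=0$ for all other states.

The oracle returns the sum of the gradients of the strictly positive terms. Within one $f_i$, the gradients of the $k$ functions $\phi_{a,r}$ are orthogonal and have squared norm at most $2$. So $\|g_i\|\le G$. The point $b\sum_{a,r}e_{a,r}$ has norm $R$ and shows that $f^*=0$.

We check the hypothesis of Lemma 7 with $I_t=\{(a,r):r\le\min(n_a(t),2k)\}$. Suppose $j_t\in U_a\cup V_a$. Let $p=n_a(t-1)$, and suppose $|u_{a,r}|<\alpha$ for all $r>p$. Then all terms with $r\ge p+2$ vanish. The term $r=p+1$ occurs in $f_{j_t}$ only if $j_t$ extends the alternating subsequence, in which case $n_a(t)=p+1$. So the answer depends only on $x$ and the vectors indexed by $I_t$.

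On the event of Lemma 7, every $a$ with $n_a(T)<2k$ has $\langle\hat x,e_{a,2k}\rangle<\alpha$. Telescoping gives $\sum_r\phi_{a,r}(\hat x)\ge b-(4k+1)\alpha$ for each such $a$. Therefore
$$f(\hat x)\ge\frac{\mu G}{\sqrt{2k}}\big(b-(4k+1)\alpha\big)\cdot\#\{a:n_a(T)<2k\}.$$
By Markov's inequality, the count has mean at least $q/2$. Letting $d\to\infty$ and then $\alpha\to0$ gives the lower bound $\mu Gbq/(2\sqrt{2k})=GR\,\mu\sqrt q/(4k)$. ∎

**Lower bounds in Theorem 3.** Take $P=S_{M,\theta}$ with $M\ge2$. Here $h_{ji}=M\theta$ for $j\ne i$, so $\kappa=(M-1)\theta$. For $1\le s\le\theta$,
$$MP^s(j,i)\ge1-e^{-s/\theta}\ge(1-e^{-1})\,s/\theta.$$
The average of the right side over these $s$ exceeds $1/4$, so $\tau\le\theta$.

Let $J=1+T/\theta$. The expected number of constant runs in $j_1,\dots,j_T$ is at most $J$. Each run increases $\sum_an_a$ by at most one. Apply Lemma 8 with
$$q=\min\{\lfloor M/2\rfloor,\lfloor J\rfloor\}\ge\tfrac13\min\{M,J\},\qquad k=\lceil J/q\rceil\le2J/q,$$
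and sets of size $\lfloor M/(2q)\rfloor$, so that we may take $\mu=1/(4q)$. Treating the cases $T\le\theta$ and $T>\theta$ separately gives
$$\mathcal E(S_{M,\theta},T)\ge\frac{\sqrt q}{32J}\ge\frac1{112}\min\Big\{1,\ \frac{\sqrt{\theta\min\{M\theta,T\}}}T\Big\}.$$

Take $\theta=\tau_0$. For the first claim of the theorem, also take $M=1+\lfloor\kappa_0/\tau_0\rfloor$, so that $\kappa\le\kappa_0\le M\theta$. Combining with $\mathcal E\ge1/\sqrt{T+1}$ proves both claims. ∎

The same lemmas give the optimal rate for a cyclic order. There the classical incremental subgradient method [12] guarantees $O(GR/\sqrt K)$ after $K$ passes.

**Corollary 9.** Let $\pi$ be uniform and $M\ge2$. After $K$ passes over the components, each in an arbitrary order, corrected MCGD achieves
$$f(\hat x)-f^*\le GR\Big(\frac1{\sqrt{MK}}+\frac2K\Big).$$
For the cyclic order, no algorithm improves this by more than a universal constant factor.

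**Proof.** Give every visit weight $1/M$ and apply (2) with $A=\rho=1$ and $\omega=1/M$. For the lower bound, let $P$ be the deterministic cycle with $j_1=1$. Let $U_1$ be the first $\lfloor M/2\rfloor$ states and $V_1$ the rest. Lemma 8 with $q=1$, $\mu=1/3$ and $k=2K$ gives $\mathcal E\ge1/(24K)$. Theorem 1(b) gives $\mathcal E\ge1/\sqrt{MK+1}$. ∎

## 6. Proof of Proposition 4

Label the states $\pm1$ and start the chain in stationarity. Put $J=1+T/\theta$ and $\epsilon=(8J)^{-1/2}$. Start MCGD at $0$, with
$$f_j(x)=\frac G2\big(jx+\epsilon|x-R|\big),\qquad\text{so that}\qquad f(x)=\frac{G\epsilon}2|x-R|.$$
Let $X$ be a compact interval containing $R$, long enough that the projection never acts. Then
$$\bar x=-\sum_{t=1}^Tb_t(j_t+\epsilon\zeta_t),$$
where the $b_t\ge0$ are deterministic and $|\zeta_t|\le1$. Let $b=\sum_tb_t$ and $W=\sum_tb_tj_t$.

Condition on the resampling times. They cut $\{1,\dots,T\}$ into $n$ intervals, where $\mathbb En\le J$. Conditionally, $W$ is a sum of $n$ independent uniform signs with nonnegative coefficients that add up to $b$.

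Khintchine's inequality [20] says that the mean absolute value of such a sum is at least $1/\sqrt2$ times the Euclidean norm of its coefficients. With Cauchy–Schwarz and Jensen's inequality, this gives
$$\mathbb E|W|\ge\mathbb E\frac b{\sqrt{2n}}\ge\frac b{\sqrt{2J}}=2\epsilon b.$$
Since $W$ is symmetric, $\mathbb E|W+R|\ge\max\{R,\mathbb E|W|\}\ge R/2+\epsilon b$. Hence $\mathbb E|\bar x-R|\ge R/2$. The expected error is at least $G\epsilon R/4\ge GR/(12\sqrt J)$. ∎

## 7. Scope

These results improve the rate in the convex theorem of [1]. They do not address its nonconvex theorem. The method uses the horizon $T$, the state labels and the weights of the sum, and it needs $O(d)$ memory per state. The leading term is exact for every chain. The second term is optimal over the classes in Theorem 3, and I do not determine it for each individual chain.
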